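\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Se}{\mathcal{S}_\ep}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\OL}{O_{\mathrm{Lip}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

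\title{Localized axisymmetric patterns on a ferrofluid: Spots and Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preamble}
For $x\in\R^2$ we write $r:=|x|$, and $\jp{k}:=(1+|k|^2)^{1/2}$. On $\R$ and $\R^2$ the Fourier transform is normalized by $u(x)=\int e^{ik\cdot x}\hat u(k)\,dk$, so that $\hat{uv}=\hat u*\hat v$. Besides the Sobolev spaces $H^s$ we use the Wiener spaces $\W^s$ on $\R^2$, with norm $\|\jp{k}^s\hat u\|_{L^1}$. The $m$-linear multiplier with symbol $n$ is
$$
N(u_1,\dots,u_m)(x):=\int n(k_1,\dots,k_m)\prod_{j=1}^m e^{ik_j\cdot x}\hat u_j(k_j)\,dk_j,
$$
and $N(u)$ abbreviates $N(u,\dots,u)$. The measure $d\omega$ on the unit circle has mass one, so the Bessel function $J_0$ satisfies $J_0(\rho r)=\int e^{i\rho\omega\cdot x}d\omega$.

Constants $C$ do not depend on $\ep$ or $m$. A family of maps is $\OL(\nu_\ep)$ if, on each ball and for small $\ep$, both its norm and its Lipschitz constant are at most $C\nu_\ep$, where $C$ may depend on the ball.

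\section{Introduction}
A ferrofluid fills the region $-d<z<\eta(x)$ and a lighter, nonmagnetic fluid fills $\eta(x)<z<d$. Here $x\in\R^2$ and $0<d\le\infty$. The magnetic field is $\bH=\nabla\phi$ with $\phi$ continuous. The magnetization $\bM$ equals $M(|\bH|)\bH/|\bH|$ in the ferrofluid and vanishes above it. In units based on the capillary length, equilibria solve (see \cite{CR,GLS})
\begin{gather}
\nabla\cdot(\bH+\bM)=0\ \text{ for }|z|<d,\qquad (\bH+\bM)\cdot e_3=h+M(h)\ \text{ at }z=\pm d,\label{maxwell}\\
\eta-\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=\int_h^{|\bH|}M(t)\,dt+\frac12(\bM\cdot\bn)^2-\frac12M(h)^2 .\label{pressure}
\end{gather}
The divergence in \eqref{maxwell} is taken in the sense of distributions. In \eqref{pressure}, $\bn$ is the upward unit normal and the fields are evaluated on the lower side of the interface. We take $M$ to be real analytic on $(0,\infty)$ with $M>0$ and $M'\ge0$. The basic case is the \emph{linear law} $M(t)=(\mu-1)t$, where $\mu>1$ is the permeability.

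The parameter $h>0$ measures the applied field. The flat state has $\eta=0$, with $\bH=he_3$ below and $\bH=(h+M(h))e_3$ above. At a critical value $h_c$ it undergoes the Rosensweig instability. We call a solution \emph{localized} if $\eta\in C^2\cap H^2$ is not identically zero, $\bH$ is continuous up to the interface from each side, and $\eta$ and $\bH$ tend to their flat values at infinity.

Richter and Barashenkov \cite{RB} observed isolated axisymmetric spikes in experiments with $h<h_c$. The question for us is whether \eqref{maxwell}--\eqref{pressure} has localized axisymmetric solutions. The closest results are these:
\begin{itemize}
\item Periodic solutions of \eqref{maxwell}--\eqref{pressure} were computed in \cite{Ga} and constructed rigorously in \cite{TT,GH}.
\item Solutions that decay in one horizontal direction and are constant in the other were constructed in \cite{GLS}.
\item For the Swift--Hohenberg equation, the radial spatial dynamics of \cite{Sc} yields localized solutions of three kinds, known as spot A, rings and spot B \cite{LS,MS}. The method extends to neural field equations that can be converted into differential equations \cite{FRL}.
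\item Hill, Lloyd and Turner \cite{HLT} predicted all three kinds for the ferrofluid with the linear law, by formal matched asymptotics.
\end{itemize}
The survey \cite{BHL} records the rigorous existence of localized axisymmetric ferrofluid patterns as an open problem, and we know of no later solution.

We solve it here. For the linear law, spot A exists for every $\mu>1$ and every depth except one. Whenever periodic ridges bifurcate subcritically, it is accompanied by two rings and two spots of type B. For nonlinear laws we obtain spot A under generic conditions. These statements are Corollaries \ref{nonlinear cor} and \ref{linear cor}. They follow from Theorems \ref{thm A} and \ref{thm B}, which concern a general class of nonlocal equations.

We do not use spatial dynamics. Our starting point is the idea with which Akpan and Wright \cite{AW}, following Friesecke and Pego \cite{FP}, construct solitary waves in lattices with interactions of infinite range. The rescaled linear operator is a singular perturbation of its long wave limit, but the symbol of its \emph{inverse} converges uniformly. After inversion one has a regular perturbation problem, whether or not the operator is local. We apply this idea in the radial wavenumber. The new work lies in the nonlinear terms, which in that variable are governed by the densities of short random walks in the plane.

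\subsection{The dispersion relation and the onset of instability}\label{onset}
Put $a_1:=1+M(h)/h$ and $a_3:=1+M'(h)$. Separation of variables shows that the linearization of \eqref{maxwell}--\eqref{pressure} at the flat state is $L(|\nabla|,h)\eta=0$, where
$$
L(\rho,h):=1+\rho^2-\frac{M(h)^2\rho}{\coth(\rho d)+(a_1a_3)^{-1/2}\coth\big(\rho d\sqrt{a_1/a_3}\big)} .
$$
\begin{definition}
The field $h_c$ is a {\bf nondegenerate onset} if $L(\cdot,h_c)$ is positive on $[0,\infty)$ except for one zero $k_c>0$, and $\partial_\rho^2L>0>\partial_hL$ at $(k_c,h_c)$.
\end{definition}
In that case, for $h\le h_c$ close to $h_c$, we define
\begin{equation}\label{scaling}
\lambda:=\tfrac12k_c^2\,\partial_\rho^2L(k_c,h_c),\qquad \ep:=\sqrt{L(k_c,h)/\lambda},\qquad \eta(x)=u(k_cx).
\end{equation}
Then $h$ is a smooth function of $\ep^2$.

For the linear law, $L=1+\rho^2-\beta f(\rho)$ with
$$
f(\rho):=\rho\tanh(\rho d),\qquad \beta:=\mu(\mu+1)\Lambda^2h^2,\qquad\Lambda:=\frac{\mu-1}{\mu+1}.
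$$
The function
\begin{equation}\label{kc}
\rho\,\partial_\rho\log\frac{1+\rho^2}{f(\rho)}=\frac{\rho^2-1}{\rho^2+1}-\frac{2\rho d}{\sinh 2\rho d}
\end{equation}
has positive derivative and changes sign. (The last term is absent if $d=\infty$.) So $(1+\rho^2)/f(\rho)$ attains its minimum $\beta_c$ at a single, nondegenerate point $k_c$. Hence there is a nondegenerate onset for all $\mu$ and $d$.

In Section \ref{ferro} we show that \eqref{scaling} turns the ferrofluid problem into an equation
\begin{equation}\label{main}
\ell_\ep(|\nabla|)u=N(u):=\sum_{m\ge2}N_m(u)\quad\text{on }\R^2 .
\end{equation}
Here $N_m$ is an $m$-linear multiplier whose symbol $n_m$ may depend on $\ep$. Until then we study \eqref{main} under the following assumptions, for some $s\ge0$ and all small $\ep\ge0$.

\begin{assumption}\label{A1}
The symbol $\ell_\ep$ is a real Borel function with
\begin{align*}
|\ell_\ep(\rho)|&\ge C^{-1}\jp{\rho}^s\min\{1,\ep^2+(\rho-1)^2\}&&\text{for }\rho\ge0,\\
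|\ell_\ep(1+\kappa)-\ep^2-\kappa^2|&\le C(\ep+|\kappa|)^3&&\text{for }|\kappa|\le1/10 .
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
The $n_m$ are real, symmetric, $O(2)$-invariant Borel functions with $|n_m|\le C^m\prod_j\jp{k_j}^s$. The symbol $n_2$ is $C^3$ in $(\ep,k_1,k_2)$ near the set where $\ep=0$ and $|k_1|=|k_2|=|k_1+k_2|=1$. Its value $q$ on that set is not zero.
\end{assumption}

These suffice for spot A. The other solutions require more.

\begin{assumption}\label{A3}
The symbols $\ell_\ep$, $n_2$ and $n_3$ are locally Lipschitz, jointly in $\ep$ and their arguments. At $\ep=0$, with $\omega$ a unit vector,
\begin{equation}\label{landau}
c:=3n_3(\omega,\omega,-\omega)+\frac{4n_2(\omega,0)n_2(\omega,-\omega)}{\ell_0(0)}+\frac{2n_2(-\omega,2\omega)n_2(\omega,\omega)}{\ell_0(2)}>0 .
\end{equation}
\end{assumption}
The number $c$ is the usual Landau coefficient of stripes. It is positive when they bifurcate subcritically.

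\subsection{The envelope equation and its long wave limit}\label{envelope}
Fix a small $\kappa_*\le1/10$ and put $I:=[-\kappa_*,\kappa_*]$. Let $\chi:\R\to[0,1]$ be smooth, supported in $1+I$ and equal to one near $1$. The symbol $\tau_\ep:=(1-\chi)/\ell_\ep$ is bounded by $C\jp{\rho}^{-s}$.

Comparing powers of $v$ in the identity
$$
G(v)=N\big(v+\tau_\ep(|\nabla|)G(v)\big)
$$
determines a series $G=\sum_{m\ge2}G_m$ of multipliers. Their symbols $g_m$ are real, symmetric and $O(2)$-invariant. In particular $g_2=n_2$ and
\begin{equation}\label{g3}
g_3(k_1,k_2,k_3)=n_3(k_1,k_2,k_3)+\frac23\sum_{\text{cyclic}}n_2(k_1,k_2+k_3)\,\tau_\ep(|k_2+k_3|)\,n_2(k_2,k_3).
\end{equation}
By induction, $\sup|g_m|/\prod_j\jp{k_j}^s$ is at most the $m$th Taylor coefficient of the analytic solution $y(t)=O(t^2)$ of $y=\sum_{m\ge2}C^m(t+Cy)^m$. It therefore grows at most geometrically in $m$. By Young's inequality the series converges for small $v\in\W^s$, and $u:=v+\tau_\ep G(v)$ satisfies
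\begin{equation}\label{uv}
\|u-v\|_{\W^s}\le C\|v\|_{\W^s}^2,\qquad\|u-v\|_{H^s}\le C\|v\|_{\W^s}\|v\|_{H^s}.
\end{equation}
This $u$ solves \eqref{main} provided that
\begin{equation}\label{reduced}
\ell_\ep(|\nabla|)v=\chi(|\nabla|)G(v).
\end{equation}
Conversely, every small solution $u\in\W^s$ arises in this way from $v=\chi(|\nabla|)u$, because $w\mapsto\tau_\ep N(v+w)$ is a contraction near zero.

Let $\X$ be the space of $W\in H^1(\R;\mathbf C)$ with $\hat W$ real, normed by $\|W\|:=\|\jp{K}\hat W\|_{L^2}$. Its elements satisfy $W(-X)=\overline{W(X)}$. We look for real radial solutions of \eqref{reduced} in the form
\begin{equation}\label{ansatz}
v=a\,\J_\ep W,\qquad \J_\ep W(x):=\int\hat W(K)J_0\big((1+\ep K)r\big)\,dK .
\end{equation}
Here $a>0$ is an amplitude and $\hat W$ is supported in $\ep^{-1}I$.

Write $\rho_j:=1+\kappa_j$ with $\kappa_j\in I$. Since $g_m$ is rotation invariant, $G_m$ sends the functions $J_0(\rho_1r),\dots,J_0(\rho_mr)$ to
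$$
\int g_m(\rho_1\omega_1,\dots,\rho_m\omega_m)\,J_0(Dr)\,d\omega_1\cdots d\omega_m,\qquad D:=|\rho_1\omega_1+\dots+\rho_m\omega_m| .
$$
Push the measure $g_m\,d\omega_1\cdots d\omega_m$ forward by $D$, and let $p_m(\kappa_0,\dots,\kappa_m)$ be the density of the result at $\rho_0$. We will see that this density exists. We extend $p_m$ by zero outside $I^{m+1}$. Then \eqref{reduced} becomes
\begin{equation}\label{fixed}
W=\ep^{-1}\sum_{m\ge2}a^{m-1}\T_m(W),
\end{equation}
where $\T_m(W_1,\dots,W_m)$ has Fourier transform
$$
\sigma_\ep(K)\int p_m(\ep K,\ep K_1,\dots,\ep K_m)\prod_{j=1}^m\hat W_j(K_j)\,dK_j,\qquad
\sigma_\ep(K):=\frac{\ep^2\chi(1+\ep K)}{\ell_\ep(1+\ep K)} .
$$
Any solution of \eqref{fixed} in $\X$ automatically has the support required in \eqref{ansatz}.

Set
$$
b:=\frac{2q}{\sqrt3},\qquad\gamma:=\frac c{2\pi},\qquad E(X):=e^{-|X|}.
$$
The estimates of the next section say, roughly, that \eqref{fixed} is close to
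$$
W-W''=\frac{2ab}\ep\,W(0)^2\delta_0+\frac{a^2\gamma}{\ep}\,\frac{|W|^2W}{|X|},
$$
where $\delta_0$ is the Dirac mass. If $a=\ep$, the cubic term drops out and $W=E/b$ is a solution. This is spot A. If $a=\ep^{1/2}$, the cubic term survives and the quadratic term forces $W(0)$ to be small. This regime contains the rings and spot B.

\section{Core estimates}
Assumptions \ref{A1} and \ref{A2} are in force from now on. The Cauchy--Schwarz inequality gives, for every $\nu>0$,
\begin{equation}\label{CS}
\|\hat W\|_{L^1}\le\sqrt\pi\,\|W\|,\qquad\int\min\{1,\nu|K|\}\,|\hat W(K)|\,dK\le2\nu^{1/2}\|W\| .
\end{equation}

\subsection{Estimates of $\sigma_\ep$}
This is the step taken from \cite{FP,AW}. Let $\sigma_0(K):=\jp{K}^{-2}$, which is the transform of $\pi E$.
\begin{lemma}\label{sigma}
For all $K\in\R$,
$$
|\sigma_\ep(K)-\sigma_0(K)|\le C\jp{K}^{-2}\min\{1,\ep\jp{K}\}.
$$
\end{lemma}
\begin{proof}
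The lower bound in Assumption \ref{A1} gives $|\sigma_\ep|\le C\jp{K}^{-2}$. This is enough where $\chi(1+\ep K)\ne1$, since $\ep\jp{K}$ is bounded below there. Elsewhere we also have
$$
|\sigma_\ep-\sigma_0|=\frac{|\ep^2\jp{K}^2-\ell_\ep(1+\ep K)|}{\jp{K}^2\,|\ell_\ep(1+\ep K)|}\le\frac{C\ep^3\jp{K}^3}{\ep^2\jp{K}^4}.\qedhere
$$
\end{proof}

\subsection{Estimates of $\J_\ep$}
\begin{lemma}\label{J}
If $W\in\X$ and $\hat W$ is supported in $\ep^{-1}I$, then $\|\J_\ep W\|_{\W^s}\le C\|W\|$ and
\begin{gather*}
\|\J_\ep W-W(0)J_0(r)\|_{L^\infty}\le C\ep^{1/2}\|W\|,\\
\Big\|\J_\ep W-\sqrt{\tfrac2{\pi r}}\,\Re\big(e^{i(r-\pi/4)}W(\ep r)\big)\Big\|_{L^2(\R^2)}\le C\|W\| .
\end{gather*}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{CS}. Since $|J_0(y)|+|J_0'(y)|\le Cy^{-1/2}$, for $\kappa\in I$ we have
$$
|J_0((1+\kappa)r)-J_0(r)|\le Cr^{-1/2}\min\{1,|\kappa|r\}.
$$
So \eqref{CS} with $\nu=\ep r$ gives the second.

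The classical asymptotics of $J_0$ show that
\begin{equation}\label{bessel}
J_0(r)-\sqrt{2/(\pi r)}\cos(r-\pi/4)\in L^2(\R^2).
\end{equation}
With Minkowski's inequality, this gives the third bound with $W(\ep r)$ replaced by $W_*(\ep r)$, where $\hat{W}_*=(1+\ep K)^{-1/2}\hat W$. To finish, use $\|W_*-W\|_{L^2}\le C\ep\|W\|$ and the identity
\begin{equation}\label{polar}
\|r^{-1/2}Z(\ep r)\|_{L^2(\R^2)}^2=2\pi\ep^{-1}\|Z\|^2_{L^2(0,\infty)}.
\end{equation}
\end{proof}

\subsection{Estimates of $\T_2$}
Put $[W]:=|W(0)|+\ep^{1/2}\|W\|$.
\begin{proposition}\label{T2}
We have $\T_2(W_1,W_2)=\Gamma(W_1,W_2)E+\mathcal R(W_1,W_2)$, where $\Gamma$ and $\mathcal R$ are bilinear, $\Gamma$ is real valued, and
\begin{gather*}
|\Gamma(W_1,W_2)-bW_1(0)W_2(0)|\le C\ep^{1/2}\big([W_1]\|W_2\|+\|W_1\|[W_2]\big),\\
\|\mathcal R(W_1,W_2)\|\le C\ep^{1/2}[W_1][W_2].
\end{gather*}
\end{proposition}
\begin{proof}
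The angle $\vartheta$ between $\omega_1$ and $\omega_2$ is uniformly distributed on $[0,\pi]$. Hence, on $I^3$,
$$
p_2=\frac{\rho_0\,n_2(\rho_1\omega_1,\rho_2\omega_2)}{\pi\rho_1\rho_2\sin\vartheta},\qquad\text{where }\rho_0^2=\rho_1^2+\rho_2^2+2\rho_1\rho_2\cos\vartheta .
$$
Here $\vartheta$ is close to $2\pi/3$. If $\kappa_*$ is small, $p_2$ is therefore bounded in $C^3(I^3)$, and $\pi p_2(0,0,0)=b+O(\ep)$.

Let $\psi\in C^2(I^2)$ be extended by zero, and put $\mu_j:=\min\{1,|\kappa_j|\}$. The differences
\begin{gather*}
\psi(\kappa_1,0)-\psi(0,0),\qquad\psi(0,\kappa_2)-\psi(0,0),\\
\psi(\kappa_1,\kappa_2)-\psi(\kappa_1,0)-\psi(0,\kappa_2)+\psi(0,0)
\end{gather*}
are bounded on $\R^2$ by $C\|\psi\|_{C^2}$ times $\mu_1$, $\mu_2$ and $\mu_1\mu_2$ respectively. So by \eqref{CS}, the integral $\iint\psi(\ep K_1,\ep K_2)\hat W_1\hat W_2$ differs from $\psi(0,0)W_1(0)W_2(0)$ by at most
\begin{equation}\label{psi}
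C\|\psi\|_{C^2}\big(\ep^{1/2}\|W_1\||W_2(0)|+\ep^{1/2}|W_1(0)|\|W_2\|+\ep\|W_1\|\|W_2\|\big).
\end{equation}

Write the transform of $\T_2(W_1,W_2)$ as $\sigma_\ep(K)F(K)$, with $F$ the integral in its definition, and let $\Gamma:=\pi F(0)$. Taking $\psi=p_2(0,\cdot,\cdot)$ in \eqref{psi} gives the estimate for $\Gamma$, and also $|F(0)|\le C[W_1][W_2]$. Taking $\psi=p_2(\ep K,\cdot,\cdot)-p_2(0,\cdot,\cdot)$ gives
$$
|F(K)-F(0)|\le C\min\{1,\ep|K|\}[W_1][W_2].
$$
By Lemma \ref{sigma}, the function $\hat{\mathcal R}=(\sigma_\ep-\sigma_0)F+\sigma_0(F-F(0))$ is bounded by $C\jp{K}^{-2}\min\{1,\ep\jp{K}\}[W_1][W_2]$. Integration in $K$ finishes the proof.
\end{proof}

\subsection{Estimates of $\T_m$ for $m\ge3$}
The distance travelled by a planar random walk in three unit steps has a density with a logarithmic singularity at $1$; see \cite{BSWZ}. We need a weighted version with unequal steps. For $\kappa=(\kappa_0,\dots,\kappa_3)$ let $\Delta_1:=\kappa_0+\kappa_1-\kappa_2-\kappa_3$. Define $\Delta_2$ and $\Delta_3$ by permuting the indices $1,2,3$ cyclically, and put $\Theta(\kappa):=1+\sum_i\big|\log|\Delta_i|\big|$.

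\begin{lemma}\label{walk}
If $\kappa_*$ is small, then $|p_3|\le C\Theta$, and $|p_m|\le C^m$ for $m\ge4$. Under Assumption \ref{A3} there is also a constant $p_*$ such that, almost everywhere on $\R^4$,
\begin{equation}\label{p3}
\Big|p_3(\kappa)+\frac c{6\pi^2}\sum_{i=1}^3\log|\Delta_i|-p_*\Big|\le C(\ep+|\kappa|)^{1/3}\Theta(\kappa).
\end{equation}
\end{lemma}
\begin{proof}
The measure defining $p_m$ is dominated by $C^m$ times the one with $g_m$ replaced by $1$. For $m\ge4$, Fourier inversion shows that the latter has density
$$
\rho_0\int_0^\infty J_0(\rho_0r)J_0(\rho_1r)\cdots J_0(\rho_mr)\,r\,dr
$$
(Kluyver's formula). This is bounded uniformly in $m$, because there are at least five factors and $|J_0(y)|\le\min\{1,Cy^{-1/2}\}$.

We turn to \eqref{p3}. By \eqref{g3} and Assumption \ref{A3}, $g_3$ is locally Lipschitz, and $g_3(-\omega,\omega,\omega)=c/3$ at $\ep=0$. By rotation invariance we may fix $\omega_1=(-1,0)$. Let $\vartheta_2$ and $\vartheta_3$ be the polar angles of $\omega_2$ and $\omega_3$.

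At a critical point of $D$ with $D\ne0$, all three $\omega_j$ are parallel. So there are exactly three critical points with $D$ near $1$, and they are exchanged by permuting the indices. One of them is $\vartheta_2=\vartheta_3=0$, where $D=\rho_2+\rho_3-\rho_1$. When all $\rho_j=1$,
$$
D^2=3-2\cos\vartheta_2-2\cos\vartheta_3+2\cos(\vartheta_2-\vartheta_3),
$$
so that $D=1+\vartheta_2\vartheta_3+O(|\vartheta|^4)$.

Split the measure with a smooth partition of unity. Away from the critical points $D$ can be used as a coordinate. Such pieces contribute a Lipschitz function of $(\ep,\kappa)$ to $p_3$.

Near $\vartheta_2=\vartheta_3=0$, the Morse lemma with parameters gives coordinates $(y_1,y_2)$ in which $D=\rho_2+\rho_3-\rho_1+y_1y_2$. They depend smoothly on $\kappa$, and their Jacobian has modulus one at $y=0$, $\kappa=0$. This piece of the measure becomes $\psi\,dy_1dy_2$, where $\psi$ has bounded support and is Lipschitz in $(y,\kappa,\ep)$. Its contribution to $p_3$ is
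$$
\int\psi\Big(y,\frac{\Delta_1}y\Big)\frac{dy}{|y|}=\int_{|y|>|\Delta_1|^{1/2}}\Big[\psi\Big(y,\frac{\Delta_1}y\Big)+\psi\Big(\frac{\Delta_1}y,y\Big)\Big]\frac{dy}{|y|}.
$$
Setting the parameters $\kappa$ and $\ep$ in $\psi$ to zero costs at most $C(\ep+|\kappa|)\Theta$. Replacing $\Delta_1/y$ by zero then costs at most $C|\Delta_1|^{1/2}$. What remains is
$$
-2\psi(0,0)\log|\Delta_1|+\text{constant}+O(|\Delta_1|^{1/2}),\qquad\psi(0,0)=\frac{c/3}{4\pi^2}.
$$
Adding the pieces proves \eqref{p3} on $I^4$. Off $I^4$ it holds because $p_3=0$ and $|\kappa|\ge\kappa_*$.

The same computation applies to the weight $1$. By domination it gives $|p_3|\le C\Theta$ without Assumption \ref{A3}.
\end{proof}

Define an operator $\Se$ on $\X$ by
$$
\hat{\Se Z}(K):=-\frac{\sigma_0(K)}\pi\int\log|\ep(K-K')|\,\hat Z(K')\,dK'.
$$
\begin{proposition}\label{T3}
We have
\begin{equation}\label{Tm}
\|\T_m(W_1,\dots,W_m)\|\le C_m\prod_j\|\hat W_j\|_{L^1},
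\end{equation}
with $C_3=C|\log\ep|$ and $C_m=C^m$ for $m\ne3$. Moreover $\|\Se Z\|\le C|\log\ep|\,\|Z\|$. Under Assumption \ref{A3},
\begin{equation}\label{T3 limit}
\T_3(W)=\gamma\,\Se(|W|^2W)+\pi p_*W(0)^3E+\OL(\ep^{1/3}|\log\ep|).
\end{equation}
\end{proposition}
\begin{proof}
For $m\ne3$, \eqref{Tm} follows from $|p_m|\le C^m$ and $|\sigma_\ep|\le C\jp{K}^{-2}$. For $m=3$ use Minkowski's inequality and
$$
\int_{\ep^{-1}I}\jp{K}^{-2}\log^2|\ep(K-K')|\,dK\le C\log^2\ep\qquad\text{for }|\ep K'|\le3\kappa_*.
$$

The function $\jp{K}^{5/12-1}$ is square integrable, so $\int\jp{K}^{5/12}|\hat Z|\le C\|Z\|$. Treating $|K-K'|<1$ separately by Cauchy--Schwarz, we obtain
\begin{equation}\label{log}
\int\big(1+\big|\log|\ep(K-K')|\big|\big)\jp{K'}^{1/3}|\hat Z(K')|\,dK'\le C|\log\ep|\jp{K}^{1/12}\|Z\| .
\end{equation}
This gives the bound for $\Se$.

In the definition of $\T_3$, replace $p_3$ by its approximation from \eqref{p3} and then replace $\sigma_\ep$ by $\sigma_0$. Since $\overline W$ has transform $\hat W(-K)$, this produces the two explicit terms in \eqref{T3 limit}. By \eqref{p3} and Lemma \ref{sigma}, the difference is a trilinear map whose kernel is bounded by
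$$
C\ep^{1/3}\jp{K}^{-2}\big(\jp{K}\jp{K_1}\jp{K_2}\jp{K_3}\big)^{1/3}\,\Theta(\ep K,\ep K_1,\ep K_2,\ep K_3).
$$
Integrate in $K_3$ using \eqref{log}, and then in $K_1$ and $K_2$. The transform of the difference is at most $C\ep^{1/3}|\log\ep|\jp{K}^{5/12-2}\prod_j\|W_j\|$. This proves \eqref{T3 limit}.
\end{proof}

We also need $\Se$ in the variable $X$. By restriction, identify $\{U\in\X:U(0)=0\}$ with $H^1_0:=H^1_0((0,\infty);\mathbf C)$. Give this space the real inner product $\langle U,V\rangle:=\Re\int_0^\infty(U\overline V+U'\overline{V'})\,dX$. Let $\G$ be the inverse of $1-\partial_X^2$ on $(0,\infty)$ with the Dirichlet condition. By Hardy's inequality, $Z\mapsto\G(Z/X)$ is bounded from $L^2$ to $H^1_0$.

The inverse transform of $-\pi^{-1}\log|\ep K|$ is a distribution that equals $1/|X|$ away from the origin. Consequently
\begin{align}
\Se Z-(\Se Z)(0)E&=\G(Z/X)&&\text{for all }Z\in\X,\label{S1}\\
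(\Se Z)(0)&=\Re\int_0^\infty e^{-X}Z\,\frac{dX}X&&\text{if also }Z(0)=0.\label{S2}
\end{align}
Indeed, \eqref{S1} is immediate for $Z\in C_c^\infty(\R)$ and \eqref{S2} for $Z\in C_c^\infty(\R\setminus\{0\})$. Both extend by density.

\subsection{The ring profile}
The next lemma concerns the radial Ginzburg--Landau equation of \cite{LS,MS}, written for $X^{1/2}$ times the amplitude. A nondegenerate solution of that equation was obtained with computer assistance in \cite{BGW}. We give a direct proof, using a Pohozaev multiplier of the kind found in \cite{SW}.

\begin{lemma}\label{Q}
There is a positive $Q\in H^1_0$ with $Q-Q''=Q^3/X$. It satisfies
\begin{equation}\label{Q'}
Q'(0)=\int_0^\infty e^{-X}Q^3\,\frac{dX}X>0 .
\end{equation}
In $H^1_0$, the operator $\mathcal L_+:=1-\partial_X^2-3Q^2/X$ has trivial kernel, and the kernel of $\mathcal L_-:=1-\partial_X^2-Q^2/X$ is spanned by $Q$.
\end{lemma}
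\begin{proof}
Real functions $U$ in the unit ball of $H^1_0$ satisfy $U^2\le\min\{X,1\}$. It follows that $\int U^4\,dX/X$ is weakly continuous on that ball and has a nonnegative maximizer. A multiple $Q$ of the maximizer solves the equation.

The potential $Q^2/X$ is bounded and tends to zero at infinity. So $Q$ is positive, is $C^2$ up to $X=0$ and decays exponentially, as do its first two derivatives. Multiplying the equation by $e^{-X}$ and integrating gives \eqref{Q'}. The claim about $\mathcal L_-$ follows from uniqueness for the initial value problem at $X=0$.

By maximality, $\mathcal L_+$ is nonnegative on a subspace of codimension one. Since $\mathcal L_+Q=-2Q^3/X$, it has exactly one negative eigenvalue. Suppose that $\mathcal L_+\varphi=0$ for a real $\varphi\ne0$ in $H^1_0$. Then $\varphi$ is a second eigenfunction, so it changes sign exactly once, say from positive to negative.

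Put $w:=\varphi/Q$. The Wronskian $Q^2w'$ vanishes at $0$ and at $\infty$, and its derivative is $-2Q^3\varphi/X$. Hence $w'<0$ on $(0,\infty)$.

Now let $Z:=X^{1/3}Q'-\frac16X^{-2/3}Q$. Differentiation gives
$$
\mathcal L_+Z=PQ,\qquad P:=\tfrac5{27}X^{-8/3}-\tfrac23X^{-2/3}.
$$
Test this against $\varphi$ and against $Q$. The boundary terms at zero are $O(X^{1/3})$, so
$$
\int PQ^2w=0,\qquad\int PQ^2=-2\int\frac{ZQ^3}X=-\frac12\int\big(X^{-2/3}Q^4\big)'=0 .
$$
The function $P$ changes sign once, from positive to negative, at a point $X_0$. Thus $(w-w(X_0))PQ^2$ is positive for $X\ne X_0$ and has integral zero. This is a contradiction.
\end{proof}

\section{Spots and rings}

\subsection{Spot A}
Take $a=\ep$ in \eqref{fixed}. Propositions \ref{T2} and \ref{T3} reduce that equation to
\begin{equation}\label{A eq}
W=bW(0)^2E+\OL(\ep^{1/2}).
\end{equation}
With $W=E/b+V$ it reads
$$
V-2V(0)E=bV(0)^2E+\OL(\ep^{1/2}).
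$$
The operator on the left is its own inverse. Applying it to both sides, we get a contraction on a small ball in $\X$ whose radius does not depend on $\ep$. The fixed point satisfies $\|V\|\le C\ep^{1/2}$.

Let $v=\ep\J_\ep W$ and let $u$ be the corresponding solution of \eqref{main}. Lemma \ref{J}, together with \eqref{bessel} and \eqref{polar}, gives
$$
\|v-\ep b^{-1}J_0\|_{L^\infty}\le C\ep^{3/2},\qquad\|v-\ep b^{-1}e^{-\ep r}J_0\|_{L^2}\le C\ep .
$$
By \eqref{uv}, $u-v$ is $O(\ep^2)$ in $\W^s$ and $O(\ep^{3/2})$ in $H^s$.

For uniqueness, consider any real radial solution with $\|u\|_{\W^s}\le R\ep$. It yields a solution of \eqref{fixed} with $\|\hat W\|_{L^1}\le R$. By \eqref{Tm}, $W$ lies in a bounded subset of $\X$, so \eqref{A eq} applies. Evaluating \eqref{A eq} at $X=0$ shows that $W$ is within $C\ep^{1/2}$ of $0$ or of $E/b$. Near each of these points the contraction principle allows only one solution. We have proved:

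\begin{theorem}\label{thm A}
Let Assumptions \ref{A1} and \ref{A2} hold. For all small $\ep>0$, equation \eqref{main} has a real radial solution $u\in\W^s\cap H^s$ with $\|u\|_{\W^s}\le C\ep$ and
$$
\Big\|u-\frac{\sqrt3}{2q}\,\ep J_0(r)\Big\|_{L^\infty}\le C\ep^{3/2},\qquad
\Big\|u-\frac{\sqrt3}{2q}\,\ep e^{-\ep r}J_0(r)\Big\|_{L^2}\le C\ep .
$$
For each $R>0$ and all sufficiently small $\ep$, there is no other nonzero real radial solution with $\|u\|_{\W^s}\le R\ep$.
\end{theorem}
The leading term in the second estimate has $L^2$ norm of order $\ep^{1/2}$, so both estimates have relative error $O(\ep^{1/2})$.

\subsection{Rings and spot B}
Add Assumption \ref{A3} and take $a=\ep^{1/2}$ in \eqref{fixed}. Write
$$
W=\ep^{1/4}tE+U,\qquad t\in\R,\quad U\in H^1_0,
$$
and regard $(t,U)$ as the unknown. Since $[W]\le C\ep^{1/4}(|t|+\|U\|)$, Proposition \ref{T2} gives
$$
\ep^{-1/2}\Gamma(W,W)=bt^2+O(\ep^{1/4}),\qquad\ep^{-1/2}\mathcal R(W,W)=\OL(\ep^{1/2}).
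$$
The cubic term is described by \eqref{T3 limit}. The terms with $m\ge4$ add up to $\OL(\ep^{1/2})$.

An element $Z$ of $\X$ vanishes exactly when $Z-Z(0)E$ and $Z(0)$ both do. By \eqref{S1} and \eqref{S2}, equation \eqref{fixed} is therefore equivalent to the pair
\begin{gather}
U-\gamma\,\G(|W|^2W/X)=R_\ep(t,U),\qquad R_\ep=\OL(\ep^{1/3}|\log\ep|),\label{U eq}\\
bt^2+\gamma\Re\int_0^\infty e^{-X}|U|^2U\,\frac{dX}X=O(\ep^{1/4}|\log\ep|).\label{t eq}
\end{gather}
In \eqref{t eq} we replaced $\Se(|W|^2W)$ by $\Se(|U|^2U)$, using the bound for $\Se$. The error there is continuous in $(t,U)$, and its estimate is uniform on bounded sets.

At $\ep=0$, equation \eqref{U eq} has the circle of solutions $e^{i\theta}\gamma^{-1/2}Q$. So we put
$$
U=e^{i\theta}(\gamma^{-1/2}Q+V),\qquad\langle V,iQ\rangle=0,
$$
and multiply \eqref{U eq} by $e^{-i\theta}$. The derivative of the left side at $V=0$, $\ep=0$ is
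$$
V\mapsto\G(\mathcal L_+\Re V+i\mathcal L_-\Im V).
$$
This operator is self-adjoint on $H^1_0$ and differs from the identity by a compact operator. By Lemma \ref{Q} its kernel is spanned by $iQ$, so it is invertible on the orthogonal complement of $iQ$.

For bounded $t$ and small $\ep$, the contraction principle now gives $V=O(\ep^{1/4})$, continuous in $(t,\theta)$, such that
$$
U-\gamma\,\G(|W|^2W/X)-R_\ep=\alpha\,ie^{i\theta}Q\qquad\text{for some }\alpha\in\R .
$$
Take the inner product with $iU$. The right side gives $\alpha\langle Q,\gamma^{-1/2}Q+V\rangle$, a nonzero multiple of $\alpha$. On the left we use $\langle U,iU\rangle=0$ and $\Re(W\,\overline{iU})=-\ep^{1/4}te^{-X}\Im U$. Thus $\alpha=0$ if and only if
\begin{equation}\label{theta eq}
\gamma t\int_0^\infty e^{-X}|W|^2\Im U\,\frac{dX}X=\ep^{-1/4}\langle R_\ep,iU\rangle .
\end{equation}
The right side of \eqref{theta eq} is $O(\ep^{1/12}|\log\ep|)$.

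It remains to solve \eqref{t eq} and \eqref{theta eq} for $(t,\theta)$. Put $A:=\gamma^{-1/2}Q'(0)>0$. By \eqref{Q'}, these two equations converge locally uniformly, as $\ep\to0$, to
$$
bt^2+A\cos\theta=0,\qquad At\sin\theta=0 .
$$
Modulo $2\pi$ in $\theta$, this system has four solutions:
\begin{equation}\label{four}
(t_0,\theta_0)=(0,\pm\pi/2)\quad\text{and}\quad(t_0,\theta_0)=(\pm t_*,\theta_*).
\end{equation}
Here $t_*:=\sqrt{A/|b|}$ and $\cos\theta_*=-\operatorname{sgn}q$. At each of them the Jacobian $2Abt^2\cos\theta+A^2\sin^2\theta$ is nonzero. By Brouwer degree, all four persist for small $\ep$.

For the resulting envelopes, $\ep^{-1/4}W(0)\to t_0$, and $W\to e^{i\theta_0}\gamma^{-1/2}Q$ in $H^1(0,\infty)$. Let $v=\ep^{1/2}\J_\ep W$. By Lemma \ref{J} and \eqref{polar}, $\|v\|_{\W^s}\le C\ep^{1/2}$ and $\|v\|_{H^s}\le C$. So \eqref{uv} shows that $u-v$ is $O(\ep)$ in $L^\infty$ and $O(\ep^{1/2})$ in $H^s$. Lemma \ref{J} then gives the following.

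\begin{theorem}\label{thm B}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $(t_0,\theta_0)$ be any of the four pairs in \eqref{four}. For all small $\ep>0$, equation \eqref{main} has a real radial solution $u\in\W^s\cap H^s$ with $\|u\|_{\W^s}\le C\ep^{1/2}$ such that, as $\ep\to0$,
\begin{gather*}
\|u-\ep^{3/4}t_0J_0(r)\|_{L^\infty}=o(\ep^{3/4}),\\
\Big\|u-2\sqrt{\frac\ep{cr}}\,Q(\ep r)\cos\Big(r-\frac\pi4+\theta_0\Big)\Big\|_{L^2}=o(1).
\end{gather*}
\end{theorem}

\begin{remark}
The $L^2$ norm of the last profile has a positive limit. Hence the four solutions differ from one another and from spot A. Those with $t_0=0$ are the rings. The one with $qt_0<0$ is the spot B of \cite{MS,HLT}. The one with $qt_0>0$ has the same far field as spot B and a core of the opposite sign. We have not seen it stated before.
\end{remark}

\section{Examples}

\subsection{The Swift--Hohenberg equation}
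Consider
$$
(1+\Delta)^2u+4\ep^2u=\nu u^2-u^3,\qquad\nu\ne0.
$$
After division by $4$ this has the form \eqref{main}, with $s=0$, $q=\nu/4$ and $c=\frac{19}{18}\nu^2-\frac34$. Theorem \ref{thm A} gives a spot with $u(0)\sim2\sqrt3\,\ep/\nu$, and Theorem \ref{thm B} applies when $\nu^2>27/38$. This amplitude, this threshold and the exponent $3/4$ all agree with \cite{LS,MS}.

\subsection{Neural fields}
Consider $u=w*S(\nu u)$. Suppose that $S$ is analytic near zero, with $S(0)=0$, $S'(0)=1$ and $S''(0)\ne0$. Suppose that $w$ is real and radial with $\int\jp{x}^3|w|<\infty$. Finally, suppose that $\tilde w(|k|):=\int e^{-ik\cdot x}w\,dx$ attains a positive maximum only at $|k|=1$, and that $\tilde w''(1)<0$.

Put $\lambda:=-\tilde w''(1)/(2\tilde w(1))$ and define $\ep$ by $1-\nu\tilde w(1)=\lambda\ep^2$. Then Assumptions \ref{A1} and \ref{A2} hold with $s=0$ and
$$
\ell_\ep=\frac{1-\nu\tilde w}\lambda,\qquad n_m=\frac{\nu^mS^{(m)}(0)}{\lambda\,m!}\,\tilde w(|k_1+\dots+k_m|).
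$$
Assumption \ref{A3} holds whenever $c>0$. In contrast with \cite{FRL}, $\tilde w$ need not be rational, and $w$ may decay algebraically.

\subsection{Ferrofluids}\label{ferro}
We first eliminate the magnetic field.

\begin{lemma}\label{field}
Let $h$ range over a compact subset of $(0,\infty)$. For small $\eta\in\W^2$, problem \eqref{maxwell} has a solution for which \eqref{pressure} takes the form
$$
L(|\nabla|,h)\eta=\sum_{m\ge2}\tilde N_m(\eta).
$$
The symbols $\tilde n_m$ are real, symmetric, $O(2)$-invariant and bounded by $C^m\prod_j\jp{k_j}^2$. The symbol $\tilde n_2$ is smooth in $(h,k_1,k_2)$ where $k_1$, $k_2$ and $k_1+k_2$ are nonzero.

The field is continuous up to the interface from each side and tends to its flat value at infinity. The deviation from that value is square integrable if $\eta\in H^1$, and axisymmetric if $\eta$ is radial.
\end{lemma}
\begin{proof}
Choose $\zeta\in C_c^\infty(-d,d)$ with $\zeta(0)=1$. Flatten the interface by $z=y+\zeta(y)\eta(x)$, and let $F$ be the Jacobian matrix of $(x,y)\mapsto(x,z)$. Write $\phi=\phi_0(y)+\varphi(x,y)$, where $\phi_0$ is the flat potential, and put $\bw:=\nabla\varphi$. Then $\bH=F^{-T}(\phi_0'e_3+\bw)$. Define $R$ by
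$$
(\det F)F^{-1}(\bH+\bM)=(h+M(h))e_3+\mathbf a\bw-R(y;\bw,\eta,\nabla\eta).
$$
Here $\mathbf a$ is $\operatorname{diag}(a_1,a_1,a_3)$ for $y<0$ and the identity for $y>0$. Problem \eqref{maxwell} says that $\mathbf a\bw-R$ is divergence free and has zero vertical component at $y=\pm d$.

The function $R$ is a power series in $(\bw,\eta,\nabla\eta)$ that converges uniformly in $y$ near zero. Both $R$ and $\partial_\bw R$ vanish at zero. The coefficients are continuous on each side of $y=0$, and the terms that do not contain $\bw$ have compact support in $y$.

Consider functions of $y$ with bounded support that are continuous up to the endpoints on each side of zero. Let $\Y$ be their completion in the norm $\|\cdot\|_{L^\infty}+\|\cdot\|_{L^2}$. It is a Banach algebra. For $k\ne0$ put $\nabla_k:=(ik,\partial_y)$. Given $R\in\Y^3$, the Lax--Milgram theorem provides $\varphi\in H^1(-d,d)$ with
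$$
\int(\mathbf a\nabla_k\varphi-R)\cdot\overline{\nabla_k\psi}\,dy=0\qquad\text{for all }\psi\in H^1(-d,d).
$$
We claim that $\mathcal P(k)R:=\nabla_k\varphi$ defines an operator on $\Y^3$ that is bounded uniformly in $k$.

The choice $\psi=\varphi$ gives the $L^2$ bound. Next take $\psi=e^{-\nu|k||y-y_0|}\varphi$, with $\nu>0$ small and fixed. This gives
$$
\int e^{-\nu|k||y-y_0|}|\nabla_k\varphi|^2\,dy\le Cl\,\|R\|_{L^\infty}^2,\qquad l:=\min\{d,1/|k|\}.
$$
So the pair $Y:=(|k|\varphi,\mathbf a_{33}\varphi'-R_3)$ has mean square at most $C\|R\|^2_{L^\infty}$ on an interval of length $l$ containing $y_0$. It is continuous and solves a first order linear system with $|Y'|\le C|k|(|Y|+|R|)$. Gronwall's inequality yields $|Y(y_0)|\le C\|R\|_{L^\infty}$. If $d=\infty$ and $R$ has bounded support, then $Y$ decays exponentially. The claim follows by density.

The coefficients of the system for $Y$ depend smoothly on $h$ and on $k\ne0$. Hence so does its solution operator, and with it $\mathcal P(k)$. We set $\mathcal P(0):=0$.

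We now solve $\bw=\mathcal PR(\bw,\eta,\nabla\eta)$ by a power series in $\eta$. The majorant argument of Section \ref{envelope} shows that the term of degree $m$ has a $\Y^3$-valued symbol of norm at most $C^m\prod_j\jp{k_j}$. Thus $\hat\bw\in L^1(\R^2;\Y^3)$, which gives continuity and decay. If $\eta\in H^1$, Young's inequality gives $\bw\in L^2$. By the definition of $\mathcal P$, $\bw$ is a gradient and \eqref{maxwell} holds.

Finally, insert the trace of $\bw$ at $y=0^-$ into \eqref{pressure}. That equation is analytic in $(\bw,\eta,\nabla\eta,\nabla^2\eta)$, so we obtain the stated series and bounds. The symbol $\tilde n_2$ involves $\mathcal P$ only at $k_1$, $k_2$ and $k_1+k_2$, which gives its smoothness. Every step commutes with $O(2)$ and with complex conjugation. Since $O(2)$ contains $x\mapsto-x$, the symmetrized symbols are real.
\end{proof}

At a nondegenerate onset we use \eqref{scaling} and set
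$$
\ell_\ep(\rho):=\lambda^{-1}L(k_c\rho,h),\qquad n_m(k_1,\dots,k_m):=\lambda^{-1}\tilde n_m(k_ck_1,\dots,k_ck_m).
$$
Assumption \ref{A1} holds with $s=2$. Near $\rho=1$ this is Taylor's theorem. Elsewhere it follows from the positivity of $L$ and from $L=\rho^2+O(\jp{\rho})$. Lemma \ref{field} gives all of Assumption \ref{A2} except the condition $q\ne0$. So we have:

\begin{cor}\label{nonlinear cor}
Suppose that $h_c$ is a nondegenerate onset for the law $M$ and that $q\ne0$. Then for every $h<h_c$ close to $h_c$, \eqref{maxwell}--\eqref{pressure} has a localized axisymmetric solution $\eta(x)=u(k_cx)$, with $u$ as in Theorem \ref{thm A}.
\end{cor}

For the linear law we can compute $q$ and $c$. Write $\phi=hz+\psi^-$ below the interface and $\phi=\mu hz+\psi^+$ above it. For small Schwartz functions $\eta$, the field of Lemma \ref{field} has finite energy. It is therefore the minimizer in
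$$
\mathcal M(\eta):=\min\Big\{\frac\mu2\int_{z<\eta}|\nabla\psi^-|^2+\frac12\int_{z>\eta}|\nabla\psi^+|^2\ :\ \psi^--\psi^+=(\mu-1)h\eta\text{ on }z=\eta\Big\}.
$$
By Hadamard's formula, the $L^2$ gradient of $\mathcal M$ is
$$
\frac\mu2|\nabla\psi^-|^2-\frac12|\nabla\psi^+|^2+\mu\,\frac{\nabla\psi^-\cdot\bn}{e_3\cdot\bn}\,(\bH^+-\bH^-)\cdot e_3 .
$$
Substituting $\bH^+=\bH^-+(\mu-1)(\bH^-\cdot\bn)\bn$ turns this into the right side of \eqref{pressure}. This variational structure is classical; compare \cite{Ga,GLS}.

Let $\D(\eta)$ be the Dirichlet--Neumann operator of the lower layer, so that $\D(-\eta)$ is that of the upper layer. Its Taylor expansion \cite{CS,La} begins with $\D_0=f(|\nabla|)$ and
\begin{align*}
\D_1\xi&=-\nabla\cdot(\eta\nabla\xi)-\D_0(\eta\D_0\xi),\\
\D_2\xi&=\D_0\big(\eta\D_0(\eta\D_0\xi)\big)+\tfrac12\Delta(\eta^2\D_0\xi)+\tfrac12\D_0(\eta^2\Delta\xi).
\end{align*}
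In particular $\D_1\eta=\D_0S$, where $S:=\frac12|\nabla|\coth(d|\nabla|)(\eta^2)-\eta\D_0\eta$.

Write the traces of $\psi^-$ and $\psi^+$ as $\Lambda h\eta+\xi$ and $-\mu\Lambda h\eta+\xi$. The minimizing $\xi$ is $-2\mu\Lambda hS/(\mu+1)$ to second order. Up to terms of degree five,
\begin{multline*}
\mathcal M(\eta)=\frac\beta2\int\Big\{\eta\D_0\eta+\Lambda\eta\big((\D_0\eta)^2-|\nabla\eta|^2\big)\\
+(\eta\D_0\eta)\D_0(\eta\D_0\eta)+\eta^2(\Delta\eta)\D_0\eta-(1-\Lambda^2)S\D_0S\Big\}dx .
\end{multline*}
Thus $\tilde N_2$ is the gradient of the cubic part. Likewise $\tilde N_3$ is the gradient of the quartic part plus $\frac18\int|\nabla\eta|^4$, the latter coming from the curvature. The symbols $f(|k|)$ and $|k|\coth(d|k|)$ are Lipschitz on $\R^2$, also when $d=\infty$. So the regularity required in Assumption \ref{A3} holds.

Explicitly, with $k_3:=-k_1-k_2$,
$$
\tilde n_2(k_1,k_2)=\frac{\beta\Lambda}2\sum_{i<j}\big(f(|k_i|)f(|k_j|)+k_i\cdot k_j\big).
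$$
Also, $3\tilde n_3(k,k,-k)$ is $32$ times the mean of the total quartic density at $\eta=\cos(k\cdot x)$. With $f_1:=f(k_c)$ and $f_2:=f(2k_c)$ we find
\begin{equation}\label{q ferro}
\lambda q=\tfrac34\beta_c\Lambda k_c^2\big(2\tanh^2(k_cd)-1\big)
\end{equation}
and, from \eqref{landau},
\begin{multline}\label{c ferro}
\lambda c=\frac32k_c^4+2\beta_c\Big[f_1^2f_2-3k_c^2f_1-(1-\Lambda^2)\frac{(2k_c^2-f_1f_2)^2}{f_2}\Big]\\
+\beta_c^2\Lambda^2\Big[(k_c^2-f_1^2)^2+\frac{(f_1^2+2f_1f_2-3k_c^2)^2}{2(1+4k_c^2-\beta_cf_2)}\Big].
\end{multline}

Since \eqref{kc} vanishes at $k_c$, we see that $k_c$ is a decreasing function of $k_cd$. Hence $k_cd$ increases with $d$. By \eqref{q ferro}, $q$ vanishes only when $k_cd=y_*:=\log(1+\sqrt2)$, and it has the sign of $d-d_*$, where
$$
d_*:=y_*\Big(\frac{\sqrt2-y_*}{\sqrt2+y_*}\Big)^{1/2}\approx0.425 .
$$
Theorems \ref{thm A} and \ref{thm B} now give our main application.

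\begin{cor}\label{linear cor}
Let $M(t)=(\mu-1)t$ with $\mu>1$, and let $d\in(0,\infty]$ with $d\ne d_*$. Define $\ep$, $q$ and $c$ by \eqref{scaling}, \eqref{q ferro} and \eqref{c ferro}. The following hold for every $h<h_c$ close to $h_c$.
\begin{enumerate}
\item Problem \eqref{maxwell}--\eqref{pressure} has a localized axisymmetric solution with
$$
\eta(x)=\frac{\sqrt3}{2q}\,\ep J_0(k_cr)+O(\ep^{3/2})\qquad\text{uniformly on }\R^2.
$$
Its center is raised if $d>d_*$ and depressed if $d<d_*$.
\item If $c>0$, there are four more localized axisymmetric solutions, namely two rings and two spots of type B. They are $\eta(x)=u(k_cx)$, with $u$ as in Theorem \ref{thm B}.
\end{enumerate}
\end{cor}

\begin{remark}
For $d=\infty$ we have $k_c=\lambda=1$, $\beta_c=2$, $\ep^2=2-\beta$, $q=3\Lambda/2$ and $c=8\Lambda^2-5/2$. So $c>0$ exactly when $\mu>(21+8\sqrt5)/11\approx3.54$, the known threshold for subcritical ridges; see \cite{GLS}.

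The hypotheses of Corollary \ref{nonlinear cor} are open conditions that involve only $M$, $M'$ and $M''$ near $h_c$. For $d\ne d_*$ they therefore hold for laws close to the linear one, such as the Langevin law with large saturation magnetization.

The depth $d=d_*$ is not covered. We also make no claim about stability, about rates of decay, or about continuation to the finite amplitudes observed in \cite{RB}.
\end{remark}

\end{document}
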